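\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{Dispersive estimates for the wave and Schr\"odinger equations with scaling-critical potentials in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove $L^{p'}\to L^p$ dispersive estimates, at all frequencies and without loss of derivatives, for the wave and Schr\"odinger equations with a real potential $V\in L^{n/2}(\R^n)$, $n\ge4$, in the range $2\le p<2(n-1)/(n-3)$. Neither smallness nor smoothness is required. Zero is assumed to be a regular point when $n\le6$, and there is no spectral assumption when $n\ge7$. The endpoint is reached for $V\in L^{n/2,1}$, in particular for $V(x)=O(\langle x\rangle^{-2-\epsilon})$. The estimates extend to a larger scale-invariant class, in which we show that the range of $p$ is optimal for the Schr\"odinger equation.
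\end{abstract}

\section{Introduction and statement of results}

Dispersive estimates at low frequency for the wave equation with a potential in dimensions $n\ge4$ were obtained by Moulin \cite{M}. Together with the high frequency estimates of Vodev \cite{V1}, they give the free $L^{p'}\to L^p$ decay, with no loss of derivatives, for $2\le p<2(n-1)/(n-3)$. The assumptions are that zero is a regular point and that
$$|V(x)|\le C\langle x\rangle^{-\delta}\eqno{(1.1)}$$
with $\delta>(n+1)/2$. The corresponding results for the Schr\"odinger group \cite{V2}, \cite{MV} need $\delta>(n+2)/2$. These exponents grow with the dimension, whereas the scaling $V\mapsto h^2V(h\,\cdot)$, which preserves the estimates, singles out $\delta=2$ and the space $L^{n/2}$. Scale-invariant classes of rough potentials have been treated in dimension three. We treat them here in every higher dimension.

Let $G_0=-\Delta$, and let $G=-\Delta+V$ be defined as a form sum. We write $P_{ac}$ for the projection onto the absolutely continuous subspace of $G$. Zero is called a regular point if $(-\Delta+V)u=0$ has no non-trivial solution in $\dot H^1$. This is always the case when $V\ge0$. Throughout, $1/p+1/p'=1$ and $\alpha=1-2/p$.

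\begin{Theorem}
Let $n\ge4$ and let $V\in L^{n/2}(\R^n)$ be real-valued. If $n\le6$, assume that zero is a regular point. Then, for $2\le p<\frac{2(n-1)}{n-3}$ and $t\ne0$,
$$\left\|e^{it\sqrt G}G^{-\alpha(n+1)/4}P_{ac}\right\|_{L^{p'}\to L^p}\le C|t|^{-\alpha(n-1)/2},\eqno{(1.2)}$$
$$\left\|e^{itG}P_{ac}\right\|_{L^{p'}\to L^p}\le C|t|^{-\alpha n/2}.\eqno{(1.3)}$$
If $V$ belongs to the Lorentz space $L^{n/2,1}$, both estimates also hold for $p=\frac{2(n-1)}{n-3}$.
\end{Theorem}

\noindent{\bf Remark 1.} The range contains Strichartz's exponent $p=2(n+1)/(n-1)$, at which (1.2) is a bound for $G^{-1/2}\sin(t\sqrt G)P_{ac}$. It also contains exponents $p>2n/(n-2)$, at which the rate in (1.3) is integrable at infinity. At the endpoint the two rates are $|t|^{-1}$ and $|t|^{-n/(n-1)}$.

\begin{corol}
Let $n\ge4$ and let $V$ be real and satisfy (1.1) with $\delta>2$. If $n\le6$, assume that zero is a regular point. Then (1.2) and (1.3) hold for $2\le p\le\frac{2(n-1)}{n-3}$.
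\end{corol}

The proof applies to larger classes. For $(n-1)/2\le q<n/2$ set
$$m(V,r)=r^{2-n/q}\sup_{y\in\R^n}\|V\|_{L^q(B(y,r))},\qquad
\|V\|_{(q)}=\begin{cases}\sup_{r>0}m(V,r),&q>\frac{n-1}2,\\[2pt] \sum_{j\in{\bf Z}}m(V,2^j),&q=\frac{n-1}2.\end{cases}$$
Let $\cF_q$ be the space with this norm and $\cF_q^0$ the closure of $C_0^\infty$ in it. For $q>(n-1)/2$ these are the Fefferman--Phong classes used in \cite{CS}. They contain $|x|^{-2}$, and $L^{n/2}\subset\cF_q^0$ by H\"older's inequality. Moreover $L^{n/2,1}\subset\cF^0_{(n-1)/2}$, because $m({\bf 1}_E,r)\le C\min(r^2,r^{2-n/q}|E|^{1/q})$. We will use the Fefferman--Phong inequalities (see \cite{F} and Theorem 1 of \cite{SW})
$$\int|V||u|^2dx\le C\|V\|_{(q)}\|\nabla u\|_{L^2}^2,\qquad
\|VG_0^{-1}\|_{L^s\to L^s}\le C_s\|V\|_{(q)},\quad 1<s<q.\eqno{(1.4)}$$
The first one defines $G$, with form domain $H^1$, when $V\in\cF_q^0$ or $\|V\|_{(q)}$ is small. Let $R_0(\lambda)=(G_0-\lambda^2)^{-1}$ for ${\rm Im}\,\lambda>0$. We keep this notation for the boundary values at $\lambda>0$.

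\begin{Theorem}
Let $n\ge4$ and $(n-1)/2\le q<n/2$. Let $V$ be real and satisfy one of the following conditions:

{\rm (a)} $\|V\|_{(q)}$ is less than a constant depending only on $n$ and $q$;

{\rm (b)} $V\in\cF_q^0$, zero is a regular point, and $1+VR_0(\lambda)$ is injective on $L^{2q/(q+1)}$ for all $\lambda>0$.

\noindent Then $P_{ac}={\bf 1}_{(0,\infty)}(G)$, and (1.2), (1.3) hold for $2\le p\le 2q/(q-1)$.
\end{Theorem}

The boundedness of the operator in (b) is proved in Section 3. Our last result concerns the range of $p$. Functions of $\sqrt G$ are always understood to vanish on the non-positive spectrum. Fix $\varphi\in C_0^\infty((0,+\infty))$ equal to $1$ near $1$, and set
$$C_1(V)=\sup_{h>0,\,t\neq0}h^{\alpha(n+1)/2}|t|^{\alpha(n-1)/2}\left\|e^{it\sqrt G}\varphi(h\sqrt G)\right\|_{L^{p'}\to L^p},$$
$$C_2(V)=\sup_{t\ne0}|t|^{\alpha n/2}\left\|e^{itG}P_{ac}\right\|_{L^{p'}\to L^p}.$$
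Thus $C_1(V)<\infty$ is the frequency localized form of (1.2).

\begin{Theorem}
Let $n\ge4$ and $2<p\le\infty$. Let either $X=\cF^0_{(n-1)/2}$ and $\gamma=1$, or $X=L^{n/2,1}$ and $\gamma=1+1/n$. If $\alpha(n-1)/2>\gamma$, there are real $V\in X$ of arbitrarily small norm with $C_2(V)=\infty$. If $\alpha(n-3)/2>\gamma$, the same is true for $C_1(V)$.
\end{Theorem}

Hence $2\le p\le 2(n-1)/(n-3)$ is the exact range of (1.3) in the class $\cF^0_{(n-1)/2}$. We do not determine the exact range in $L^{n/2}$, nor for the wave equation. In these cases Theorem 1.4 shows that the supremum of the admissible $\alpha$ is $2/n+O(n^{-2})$, so that Theorem 1.1 is asymptotically sharp.

For $n=3$ the endpoint is $p=\infty$, and estimates in scale-invariant Kato classes are due to Rodnianski and Schlag \cite{RS}, D'Ancona and Pierfelice \cite{DP}, and Beceanu and Goldberg \cite{BG1}, \cite{BG2}. For $n\ge4$ the lossless $L^1\to L^\infty$ estimates of \cite{JSS}, \cite{B}, \cite{Y}, \cite{EG}, \cite{CV} require both smoothness and faster decay. Smoothness is necessary there for the Schr\"odinger group \cite{GV}. Erdo\u gan, Goldberg and Green \cite{EGG} showed that (1.3) can fail for compactly supported continuous potentials when $\alpha>3/n$. For $n\ge6$ Theorem 1.4 lowers this bound, in the larger class $L^{n/2,1}$. Decay slower than $|x|^{-2}$ can destroy even the Strichartz estimates \cite{GVV}. Under (1.1) with $\delta>2$, and for $V\in L^{n/2}$, Strichartz estimates for $e^{itG}$ are proved in \cite{RS}, \cite{Go}, \cite{Mi}. To our knowledge, the fixed time estimates (1.2), (1.3) were not known in either class for any $p>2$ and any $n\ge4$. Finally, $n\ge7$ is the condition for $2(n-1)/(n-3)<n/2$. This agrees with the range $p<n/2$ obtained in \cite{GG} for smoother and faster decaying potentials with a zero eigenvalue.

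Moulin's proof rests on the integrability in time of $\|Ve^{it\sqrt{G_0}}\psi(h^2G_0)f\|_{L^1}$. We show that, when $L^1$ is replaced by $L^{p'}$, such a bound holds under a scale-invariant condition on $V$ and uniformly in the frequency (Lemma 3.1). It is obtained by interpolating powers of $|V|$, a device used for unique continuation by Kinzebulatov and Shartser \cite{KS}. We then invert $1+VR_0(\lambda)$ on each dyadic interval in the operator-valued Wiener algebra of \cite{BG1}. The time decay comes from the identity (2.10) below. This is a finite difference version of the formula for the derivative of the resolvent used in \cite{BG1}, and it allows non-integer rates.

\section{Proof of Theorem 1.3}

In Sections 2--4 and in the appendix we take $p=2q/(q-1)$ unless stated otherwise, so that $\alpha=1/q$. Set $\sigma=\alpha(n-1)/2$ and $s_0=2n/(n+2)$, and fix $s_1\in(1,p')$. Then
$$\sigma\le1,\qquad 2<n\alpha<4,\qquad s_1<p'<s_0<q,\eqno{(2.1)}$$
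and $\sigma=1$ only if $q=(n-1)/2$. Also $H^2\subset L^p$, $L^{p'}\subset H^{-2}$ and $L^{s_0}\subset\dot H^{-1}$. We use the bilinear pairing $\langle f,g\rangle=\int fg$. Since $V$ is real, every function of $G$ is its own transpose.

Let $Q$ be the open first quadrant of the complex plane, and set
$$R(\lambda)=(G-\lambda^2)^{-1},\qquad T(\lambda)=(1+VR_0(\lambda))^{-1}.$$
For $h\in2^{\bf Z}$ let $U_hf(x)=f(hx)$, $V_h(x)=h^2V(hx)$ and $G_h=G_0+V_h=h^2U_hGU_h^{-1}$. Define $R_h$ and $T_h$ by replacing $V$ with $V_h$. Then $m(V_h,r)=m(V,hr)$ and $T_h(\lambda)=U_hT(\lambda/h)U_h^{-1}$. The next two propositions are proved in Section 3.

\begin{prop}
Under the assumptions of Theorem 1.3, $T(\lambda)$ is a bounded operator on $L^{p'}$, norm continuous in $\lambda\in\overline Q\setminus\{0\}$, and
$$R(\lambda)f=R_0(\lambda)T(\lambda)f,\qquad f\in\cS,\quad\lambda\in Q.\eqno{(2.2)}$$
On the ray $\arg\lambda=\pi/4$, the operator $T(\lambda)$ is uniformly bounded on $L^{p'}$ and on $L^{s_1}$.
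\end{prop}

\begin{prop}
Under the assumptions of Theorem 1.3, for every compact interval $J\subset(0,+\infty)$ there is a constant $C$ with the following property. For all $h\in2^{\bf Z}$ and $f\in L^{p'}$ one can write
$$T_h(\lambda)f=\int_{-\infty}^\infty e^{i\lambda\rho}f_\rho\,d\rho,\quad\lambda\in J,\qquad\mbox{with}\quad\int_{-\infty}^\infty\|f_\rho\|_{L^{p'}}d\rho\le C\|f\|_{L^{p'}}.\eqno{(2.3)}$$
\end{prop}

For $g\in\cS$ we have $|R_0(\lambda)g(x)|\le C\langle x\rangle^{-(n-1)/2}$ locally uniformly in $\overline Q\setminus\{0\}$, so $R_0(\lambda)g$ is continuous there with values in $L^p$. By (2.2), the function $\langle R(\lambda)f,g\rangle=\langle T(\lambda)f,R_0(\lambda)g\rangle$ extends continuously to $\lambda>0$. Hence the positive spectrum is absolutely continuous. The negative spectrum is empty in case (a) and discrete in case (b), so $P_{ac}={\bf 1}_{(0,\infty)}(G)$.

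We treat the two equations together. For $\nu=1,2$ set
$$E_h(t,\varphi)=e^{itG_h^{\nu/2}}\varphi(\sqrt{G_h}),\qquad \kappa=\alpha(n+\nu-2)/2.$$

\begin{prop}
Uniformly in $h\in2^{\bf Z}$, in $t$, and for $\varphi$ in any bounded subset of $C_0^\infty((0,3))$,
$$\|E_h(t,\varphi)\|_{L^{p'}\to L^p}\le C\langle t\rangle^{-\kappa}.\eqno{(2.4)}$$
\end{prop}

Let us first deduce the theorem. Let $P_l$, $l\in{\bf Z}$, be the usual radial Littlewood--Paley projections, and let $\lambda_*=e^{i\pi/4}$. By Proposition 2.1, for $l\ge0$,
$$\|R_h(\lambda_*)P_l\|_{L^{s_1}\to L^{s_1}}\le C,\qquad\|P_lR_h(\lambda_*)\|_{L^{s_1}\to L^{s_1}}\le C2^{-2l}.$$
The transpose of the second bound is a bound for $R_h(\lambda_*)P_l$ on $L^{s_1'}$. Since $s_1<p'<s_1'$, interpolation gives $\epsilon\in(0,1)$ such that
$$\|R_h(\lambda_*)P_l\|_{L^{p'}\to L^{p'}}\le C2^{-2\epsilon l},\qquad l\ge0.\eqno{(2.5)}$$
For $f\in\cS$ we have
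$$E_h(t,\varphi)P_lf=E_h(t,(\lambda^2-i)\varphi)R_h(\lambda_*)P_lf
=E_h(t,\lambda^{-2}\varphi)(1+V_hG_0^{-1})G_0P_lf.$$
In the last expression $E_h$ acts on an element of $L^{p'}\cap L^{s_0}\subset H^{-1}$, to which (2.4) applies by density. Use the first identity and (2.5) if $l\ge0$, and the second one and (1.4) if $l<0$. This bounds the norm of $E_h(t,\varphi)P_l$ by $C2^{-2\epsilon|l|}\langle t\rangle^{-\kappa}$. Taking the geometric mean with the transposed bound, we get
$$\|P_jE_h(t,\varphi)P_l\|_{L^{p'}\to L^p}\le C2^{-\epsilon(|j|+|l|)}\langle t\rangle^{-\kappa}.\eqno{(2.6)}$$
By interpolation with the $L^2$ bound, (2.4) and (2.6) hold for every $2<p\le2q/(q-1)$, with the corresponding $\alpha$ and $\kappa$ and with some $\epsilon>0$. In the rest of this paragraph $p$ is any such exponent. Choose $0\le\varphi_0\in C_0^\infty((1/2,2))$ with $\sum_h\varphi_0(h\lambda)=1$ for $\lambda>0$. Set $\beta=\alpha(n+1)/2$ if $\nu=1$ and $\beta=0$ if $\nu=2$, so that $\beta+\nu\kappa=n\alpha$. Then
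$${\cal E}_h:=e^{itG^{\nu/2}}G^{-\beta/2}\varphi_0(h\sqrt G)=h^\beta U_h^{-1}E_h(th^{-\nu},\lambda^{-\beta}\varphi_0)U_h.$$
The conjugation multiplies the $L^{p'}\to L^p$ norm by $h^{-n\alpha}$. Hence, for $h=2^k$,
$$\|P_j{\cal E}_hP_l\|_{L^{p'}\to L^p}\le C|t|^{-\kappa}2^{-\epsilon(|j+k|+|l+k|)}.$$
Every finite sum ${\cal E}$ of the ${\cal E}_h$ therefore satisfies
$$\|P_j{\cal E}P_l\|_{L^{p'}\to L^p}\le C|t|^{-\kappa}2^{-\epsilon|j-l|/2}.\eqno{(2.7)}$$
Since $L^{p'}\subset\dot B^0_{p',2}$ and $\dot B^0_{p,2}\subset L^p$, Young's inequality for sequences gives
$$\|{\cal E}\|_{L^{p'}\to L^p}\le C|t|^{-\kappa}.\eqno{(2.8)}$$
Finally, (2.4) with $t=0$ gives $\langle G^{-\beta/2}\varphi_0(h\sqrt G)f,\bar f\rangle\le Ch^{\beta-n\alpha}\|f\|^2_{L^{p'}}$, which is summable over $h\ge1$. So the spectral integrals defining the operators in (1.2) and (1.3) converge absolutely on $\cS\times\cS$, and both estimates follow from (2.8). The case $p=2$ is trivial.\\

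{\it Proof of Proposition 2.3.} By Proposition 2.1, $R_h(\lambda_*)$ is uniformly bounded from $L^{p'}$ to $L^2$, and hence from $L^2$ to $L^p$. Writing $E_h(t,\varphi)=R_h(\lambda_*)E_h(t,(\lambda^2-i)^2\varphi)R_h(\lambda_*)$ we get
$$\|E_h(t,\varphi)\|_{L^{p'}\to L^p}\le C.\eqno{(2.9)}$$
We may thus assume that $|t|$ is large. For $\lambda,\mu\in Q$ and $f,g\in\cS$, the first resolvent identity gives
$$\langle(R_h(\mu)-R_h(\lambda))f,g\rangle=(\mu^2-\lambda^2)\langle R_h(\lambda)f,R_h(\mu)g\rangle.$$
Inserting (2.2) and using the same identity for $R_0$, we obtain
$$\langle(R_h(\mu)-R_h(\lambda))f,g\rangle=\langle(R_0(\mu)-R_0(\lambda))T_h(\lambda)f,T_h(\mu)g\rangle.\eqno{(2.10)}$$
By Propositions 2.1 and A.1, this extends by continuity to $\lambda,\mu>0$.

Set $a=1/|t|$ and
$$\Psi(\lambda)=e^{it\lambda^\nu}\frac{\lambda\varphi(\lambda)}{e^{-i\nu\lambda^{\nu-1}{\rm sgn}\,t}-1},\qquad F(\lambda)=\frac{\Psi(\lambda-a)-\Psi(\lambda)}{\lambda}.$$
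The first denominator does not vanish on $(0,3)$. Since $t(\lambda-a)^\nu=t\lambda^\nu-\nu\lambda^{\nu-1}{\rm sgn}\,t+(\nu-1)/t$, we have
$$F(\lambda)=e^{it\lambda^\nu}\left(\varphi(\lambda)+a\varphi^\sharp(\lambda)\right),\eqno{(2.11)}$$
where $\varphi^\sharp$ stays in a bounded subset of $C_0^\infty((0,3))$. By Stone's formula,
$$\pi i\langle F(\sqrt{G_h})f,g\rangle=I(\Psi,f,g)-\overline{I(\bar\Psi,\bar f,\bar g)},$$
where
$$I(\Psi,f,g)=\int\Psi(\lambda)\langle(R_h(\lambda+a)-R_h(\lambda))f,g\rangle\,d\lambda.$$
We insert (2.10) and apply (2.3) to $f$ and $g$. This gives
$$I(\Psi,f,g)=\iint e^{ia\rho'}\langle M(\rho+\rho')f_\rho,g_{\rho'}\rangle\,d\rho\,d\rho',$$
where
$$M(\rho)=\int\Psi(\lambda)e^{i\lambda\rho}\left(R_0(\lambda+a)-R_0(\lambda)\right)d\lambda.\eqno{(2.12)}$$
The operator $M(\rho)$ does not involve the potential. By Proposition A.1 its $L^{p'}\to L^p$ norm is at most $C|t|^{-\kappa}$, uniformly in $\rho$. The same holds with $\bar\Psi$ in place of $\Psi$. In view of (2.11),
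$$\|E_h(t,\varphi)\|_{L^{p'}\to L^p}\le C|t|^{-\kappa}+|t|^{-1}\|E_h(t,\varphi^\sharp)\|_{L^{p'}\to L^p}.$$
Apply this inequality once more, to $\varphi^\sharp$, and then use (2.9). Since $\kappa<2$, we obtain (2.4).\eproof

\section{Proof of Propositions 2.1 and 2.2}

Write $D=\sqrt{G_0}$. Given $\psi\in C_0^\infty((0,+\infty))$, let $S(\tau)=\psi(D)D^{-1}\sin(\tau D)$, $\tau\ge0$. This is a convolution with a function $K(\tau,x)$ satisfying the classical stationary phase bound
$$|K(\tau,x)|\le C_N\langle\tau\rangle^{-(n-1)/2}\langle\tau-|x|\rangle^{-N},\qquad N\ge0.\eqno{(3.1)}$$
In this section $r$ takes the values $1,2,4,\dots$. We set $I_1=[0,1]$, and $I_r=[r/2,r]$ for $r\ge2$.

\begin{lemma}
For all $f,g\in L^{p'}$,
$$\int_{I_r}\|VS(\tau)f\|_{L^{p'}}d\tau\le Cr^{\sigma-1}m(V,r)\|f\|_{L^{p'}},\eqno{(3.2)}$$
$$\int_{I_r}|\langle S(\tau)f,g\rangle|d\tau\le Cr^{1-\alpha(n+1)/2}\|f\|_{L^{p'}}\|g\|_{L^{p'}}.\eqno{(3.3)}$$
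\end{lemma}

{\it Proof.} By (3.1),
$$\int_{I_r}|K(\tau,x)|d\tau\le Cr^{-(n-1)/2}\langle x/r\rangle^{-n-1}.\eqno{(3.4)}$$
Consider the analytic family $f\mapsto|V|^{qz}S(\cdot)f$, $0\le{\rm Re}\,z\le1$. If ${\rm Re}\,z=0$, it maps $L^2$ to $L^2(I_r\times\R^n)$ with norm at most $Cr^{1/2}$. If ${\rm Re}\,z=1$, it maps $L^1$ to $L^1(I_r\times\R^n)$ with norm at most
$$Cr^{-(n-1)/2}\sup_y\int|V(x)|^q\langle(x-y)/r\rangle^{-n-1}dx\le Cr^{(n+1)/2-2q}m(V,r)^q.$$
Stein's interpolation theorem at $z=\alpha=1/q$ yields
$$\|VS(\cdot)f\|_{L^{p'}(I_r\times\R^n)}\le Cr^{(1-\alpha)/2+\alpha(n+1)/2-2}m(V,r)\|f\|_{L^{p'}}.$$
H\"older's inequality in $\tau$ costs a factor $r^{1/p}=r^{(1-\alpha)/2}$, and (3.2) follows.

The integral in (3.3) is at most $Cr\|f\|_{L^2}\|g\|_{L^2}$. By (3.4) it is also at most $Cr^{-(n-1)/2}\|f\|_{L^1}\|g\|_{L^1}$. Bilinear interpolation gives (3.3).\eproof

By the definition of the norms, $\sum_rr^{\sigma-1}m(V,hr)\le C\|V\|_{(q)}$ for all $h\in2^{\bf Z}$. Let $\lambda\in\overline Q$, and suppose that $|\lambda|$ lies in a compact interval near which $\psi=1$. Then
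$$V_hR_0(\lambda)=\int_0^\infty e^{i\lambda\tau}V_hS(\tau)d\tau+V_hG_0^{-1}B(\lambda),\qquad B(\lambda)=\frac{G_0(1-\psi(D))}{G_0-\lambda^2}.\eqno{(3.5)}$$
Both $B(\lambda)-1$ and $G_0^{-1}B(\lambda)$ are Fourier multipliers with smooth symbols of order $-2$, holomorphic in $\lambda$. In particular, they map $L^{p'}$ to $W^{2,p'}\subset L^{p'}\cap L^{s_0}$. By (3.2), the integral in (3.5) is a uniformly convergent sum over $r$ of entire functions with values in the bounded operators on $L^{p'}$. Using (1.4) and scaling, we conclude that $VR_0(\lambda)$ is holomorphic in $Q$ and norm continuous on $\overline Q\setminus\{0\}$, and that
$$\|VR_0(\lambda)\|_{L^{p'}\to L^{p'}}\le C\|V\|_{(q)}.\eqno{(3.6)}$$
We also need the following standard fact.

\begin{lemma}
Let $1<s,\tilde s<\infty$, and let ${\cal K}$ act as a compact operator on both $L^s$ and $L^{\tilde s}$, the two actions agreeing on the intersection. Then $1+{\cal K}$ has the same kernel in $L^s$, $L^{\tilde s}$ and $L^s\cap L^{\tilde s}$, and its transpose has the same kernel in $L^{s'}$ and $L^{\tilde s'}$. In particular, if $1+{\cal K}$ is injective on one of the first three spaces, it is invertible on all of them.
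\end{lemma}

{\it Proof.} The operator ${\cal K}$ is compact on the intersection, which is dense in $L^s$ and in $L^{\tilde s}$. When we pass from either space to the intersection, the kernel of $1+{\cal K}$ can only decrease and that of its transpose can only increase. The index is zero on each space, so neither kernel changes.\eproof

{\it Proof of Proposition 2.1.} Let $s\in\{s_1,p',s_0\}$. For $\lambda\in Q$ we have
$$VR_0(\lambda)=VG_0^{-1}\left(1+\lambda^2R_0(\lambda)\right).\eqno{(3.7)}$$
On the ray $\arg\lambda=\pi/4$, the operators $-\lambda^2R_0(\lambda)$ are convolutions with the $L^1$-dilates of a fixed integrable function of integral $1$. They are uniformly bounded on $L^s$. On $L^{s'}$ they tend strongly to $1$ as $\lambda\to\infty$ and to $0$ as $\lambda\to0$. Note also that, for $g\in L^{s_0}$ and $\lambda\in Q$, we have $R_0(\lambda)g\in H^1$ and
$$(G-\lambda^2)R_0(\lambda)g=(1+VR_0(\lambda))g\quad\mbox{in }H^{-1}.\eqno{(3.8)}$$

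In case (a), by (3.6), (3.7) and (1.4), the Neumann series for $T(\lambda)$ converges uniformly on $L^{p'}$ for $\lambda\in\overline Q\setminus\{0\}$, and on each $L^s$ for $\lambda$ on the ray.

In case (b), $VG_0^{-1}$ is compact on $L^s$. This follows from Rellich's theorem if $V\in C_0^\infty$, and from (1.4) in general. By (3.7), $VR_0(\lambda)$ is compact on $L^s$ for $\lambda\in Q$. By continuity it is compact on $L^{p'}$ for $\lambda>0$, so $T(\lambda)$ exists for $\lambda>0$ by assumption. For $\lambda\in Q$, the operator $1+VR_0(\lambda)$ is injective on $L^{s_0}$ by (3.8), since $G$ is self-adjoint. So is $1+VG_0^{-1}$, since $G_0^{-1}L^{s_0}\subset\dot H^1$ and zero is regular. By Lemma 3.2 these operators are invertible on each $L^s$, and the inverses agree on the intersections. As $VG_0^{-1}$ is compact, (3.7) shows that $VR_0(\lambda)$ converges in norm, along the ray, to $VG_0^{-1}$ at $0$ and to $0$ at infinity. Hence $T(\lambda)$ is uniformly bounded on the ray.

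In both cases $T(\lambda)$ inherits continuity and holomorphy from $VR_0(\lambda)$. On the ray, (2.2) follows from (3.8) with $g=T(\lambda)f$. It extends to $Q$ by analytic continuation.\eproof

To prove Proposition 2.2 we use the algebra introduced in \cite{BG1}, with $L^{p'}$ as the underlying space. Let $\cW$ be the space of operator-valued functions on $\R$ of the form $A(\lambda)f=\int e^{i\lambda\rho}f_\rho\,d\rho$, where $f\mapsto f_\rho$ is a bounded linear map from $L^{p'}$ to $L^1(\R;L^{p'})$. The norm $\|A\|_\cW$ is the norm of this map. Composing two such representations shows that $\cW$ is a Banach algebra. Multiplication by a constant operator increases the norm by at most the norm of that operator. Compactly supported $C^2$ functions belong to $\cW$, with
$$\|A\|_\cW\le C\int\left(\|A(\lambda)\|+\|A''(\lambda)\|\right)d\lambda.\eqno{(3.9)}$$

Choose $\varphi_1\in C_0^\infty((0,+\infty))$ equal to $1$ near $J$, and choose $\psi$ equal to $1$ near ${\rm supp}\,\varphi_1$. Set $A_h(\lambda)=\varphi_1(\lambda)V_hR_0(\lambda)$. By (3.5), (3.2), (3.9) and (1.4),
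$$\|A_h\|_\cW\le C\|V\|_{(q)},\qquad h\in2^{\bf Z}.\eqno{(3.10)}$$

\begin{lemma}
Let $V\in\cF_q^0$. Then
$$\lim_{h\to0}\|A_h^2\|_\cW=0,\qquad\lim_{h\to\infty}\|A_h-\varphi_1V_hG_0^{-1}\|_\cW=0.\eqno{(3.11)}$$
Moreover, for fixed $h$, $\lambda_0\in J$ and $\chi\in C_0^\infty(\R)$,
$$\lim_{\epsilon\to0}\left\|\chi\left((\lambda-\lambda_0)/\epsilon\right)\left(A_h(\lambda)-A_h(\lambda_0)\right)\right\|_\cW=0.\eqno{(3.12)}$$
\end{lemma}

{\it Proof.} By (3.10) and (1.4), it suffices to prove (3.11) for $V\in C_0^\infty$. Then $m(V,hr)\le C(hr)^{2-n\alpha}$.

Let $h\to0$. Since $|V_h|\le Ch^2$, the last term of (3.5) contributes $O(h^2)$ to $\|A_h\|_\cW$. Let $L$ be a large power of $2$. By (3.2), the integral over $\tau>L/h$ contributes $O(L^{2-n\alpha})$. The operator $S(\tau)$ is uniformly bounded from $L^{p'}$ to $L^2$ and on $L^2$. Multiplication by $V_h$ maps $L^2$ to $L^{p'}$ with norm $O(h^{2-n\alpha/2})$. So the square of the remaining part is controlled by
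$$\int_0^{L/h}\!\!\int_0^{L/h}\|V_hS(\tau)V_hS(\tau')f\|_{L^{p'}}d\tau\,d\tau'\le CL^2h^{2-n\alpha/2}\|f\|_{L^{p'}}.$$
By (2.1) and (3.10) we get $\limsup_{h\to0}\|A_h^2\|_\cW\le CL^{2-n\alpha}$, and we let $L\to\infty$.

Let $h\to\infty$. By (3.2), the integral in (3.5) contributes $O(h^{2-n\alpha})$. What remains is $\varphi_1V_hG_0^{-1}(B(\lambda)-1)$. Here $B(\lambda)-1$ maps $L^{p'}$ to $L^{s_0}$. The operator $VG_0^{-1}$ maps $L^{s_0}$ to $L^{p'}$, so by scaling
$$\|V_hG_0^{-1}\|_{L^{s_0}\to L^{p'}}\le Ch^{n/s_0-n/p'}\to0.\eqno{(3.13)}$$
Together with (3.9), this proves (3.11).

For (3.12), note that the scalar function $\chi((\lambda-\lambda_0)/\epsilon)(e^{i\lambda\tau}-e^{i\lambda_0\tau})$ has norm at most $C\min(1,\epsilon\tau)$ in $\cW$. The contribution of the integral in (3.5) is therefore at most
$$C\sum_r\min(1,\epsilon r)\,r^{\sigma-1}m(V,hr),$$
which tends to zero by dominated convergence. The other term is the product of $\chi((\lambda-\lambda_0)/\epsilon)(\lambda-\lambda_0)$ and a fixed smooth compactly supported function, so it contributes $O(\epsilon)$.\eproof

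{\it Proof of Proposition 2.2.} We need an element of $\cW$, bounded uniformly in $h$, that agrees with $T_h$ on $J$. In case (a), and in case (b) for small $h$, the series $\varphi_1\sum_{k\ge0}(-A_h)^k$ is such an element, by (3.10) and (3.11).

For the other values of $h$ we use the following remark. Suppose that $1+V_hR_0(\lambda)=T_*^{-1}+Z(\lambda)$ on an interval, where $T_*$ is a constant invertible operator and $\|Z\|_\cW\|T_*\|\le1/2$. On this interval,
$$\varphi_1T_h=\varphi_1T_*\sum_{k\ge0}(-ZT_*)^k,$$
and the right-hand side has norm at most $C\|T_*\|$ in $\cW$. For large $h$ we apply the remark on $J$, with $Z=A_h-\varphi_1V_hG_0^{-1}$ and $T_*=(1+V_hG_0^{-1})^{-1}$. The norm of $T_*$ does not depend on $h$, and $Z$ is small by (3.11).

Only finitely many $h$ remain. For each of them and each $\lambda_0\in J$, the remark applies near $\lambda_0$ with $T_*=T_h(\lambda_0)$, by (3.12) with $\chi=1$ near $0$. A finite smooth partition of unity on $J$ completes the proof.\eproof

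\section{Proof of Theorem 1.1}

For $V\in L^{n/2}$ we take $q>(n-1)/2$ arbitrarily close to $(n-1)/2$. For $V\in L^{n/2,1}$ we take $q=(n-1)/2$. In either case $V\in\cF_q^0$. We use two known results. The first is the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS},
$$\|R_0(\lambda)\|_{L^{s_0}\to L^{s_0'}}\le C,\qquad\lambda\in\overline Q\setminus\{0\}.\eqno{(4.1)}$$
The second is that, for real $V\in L^{n/2}$ and $\lambda>0$, the equation $g+VR_0(\lambda)g=0$ has no non-trivial solution in $L^{s_0}$. Indeed, by Ionescu and Schlag \cite{IS} such a solution would make $\lambda^2$ an eigenvalue of $G$, and by Ionescu and Jerison \cite{IJ} there are no positive eigenvalues (see also \cite{Mi}).

By (4.1), local elliptic regularity and approximation of $V$, the operator $VR_0(\lambda)$ is compact on $L^{s_0}$. It is compact on $L^{p'}$ by Section 3. Hence Lemma 3.2 shows that $1+VR_0(\lambda)$ is invertible on $L^{p'}$ for $\lambda>0$. If zero is a regular point, Theorem 1.1 now follows from Theorem 1.3.

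Suppose that $n\ge7$ and that the space ${\cal N}$ of solutions of $(-\Delta+V)u=0$ in $\dot H^1$ is non-trivial. Every $u\in{\cal N}$ belongs to $L^{s_0'}$ and annihilates the range of $1+VG_0^{-1}$ on $L^{s_0}$. The operator $VG_0^{-1}$ is compact on $L^s$ for all $1<s<n/2$. By Lemma 3.2, ${\cal N}$ is finite dimensional and
$${\cal N}\subset L^s\quad\mbox{for all}\quad n/(n-2)<s<\infty.\eqno{(4.2)}$$
In particular ${\cal N}={\rm Ker}\,G$. Let $\{\phi_i\}$ be a real orthonormal basis of ${\cal N}$, and let $\Pi=\sum_i\phi_i\langle\phi_i,\cdot\rangle$. We use the familiar device of moving the eigenvalue by a finite rank perturbation. Set
$$W=V-\Pi,\qquad W_h=V_h-\Pi_h,\qquad\Pi_h=h^2U_h\Pi U_h^{-1}=h^{n+2}\sum_iU_h\phi_i\,\langle U_h\phi_i,\cdot\rangle.$$
The operator $G_0+W=G-\Pi$ has the same positive part as $G$, so it suffices to prove (1.2) and (1.3) for it. It is self-adjoint, commutes with complex conjugation, has form domain $H^1$, and has discrete negative spectrum. Beyond this, the proofs in Sections 2 and 3 for case (b) use only the following four properties of the perturbation, which we now verify for $W$. Since $n\ge7$, we have $p'\ge2(n-1)/(n+1)>n/(n-2)$, and we choose $s_1>n/(n-2)$.

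(i) {\it $WG_0^{-1}$ is compact on $L^s$ for $s_1\le s\le s_0$.} The operator $G_0^{-1}$ maps $L^s$ to $L^{\tilde s}$, where $1/\tilde s=1/s-2/n\ge1/2-1/n>2/n$. By (4.2), $\phi_i\in L^{\tilde s'}\cap L^{s_1}\cap L^{s_0}$. So $\Pi G_0^{-1}$ is a bounded operator of finite rank from $L^s$ to $L^{s_1}\cap L^{s_0}$.

(ii) {\it $1+WG_0^{-1}$ is injective on $L^{s_0}$.} If $g$ is in the kernel, then $u=G_0^{-1}g\in\dot H^1$ solves $(-\Delta+V)u=\Pi u$. Pairing with $\phi_i$ gives $\Pi u=0$. Then $u\in{\cal N}$, and so $u=\Pi u=0$.

(iii) {\it The analogue of (3.2) holds for $W_h$ with constants summable in $r$, the functions $A_h=\varphi_1W_hR_0$ are bounded in $\cW$, and Lemma 3.3 holds.} Let $\psi_1\in C_0^\infty((0,+\infty))$ equal $1$ on ${\rm supp}\,\psi$. By (4.2) and H\"older's inequality, $\phi_i$ and $\Delta\phi_i=V\phi_i$ belong to $L^{p'}$. Hence
$$\|\psi_1(D)U_h\phi_i\|_{L^{p'}}\le Ch^{-n/p'}\min(1,h^2),$$
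and (3.3) gives
$$\int_{I_r}\|\Pi_hS(\tau)f\|_{L^{p'}}d\tau\le Cr^{1-\alpha(n+1)/2}\min\left(h^{2-n\alpha},h^{4-n\alpha}\right)\|f\|_{L^{p'}}.\eqno{(4.3)}$$
By (2.1) the constants are summable in $r$, and their sum tends to zero both as $h\to0$ and as $h\to\infty$. With (i), this gives the boundedness in $\cW$ and (3.12), exactly as before. Since $\|\Pi_h\|_{L^{p'}\to L^{p'}}\le Ch^2$, we also get $\|\varphi_1\Pi_hR_0\|_\cW\to0$ as $h\to0$. This preserves the first limit in (3.11). By (i), the bound (3.13) holds for $\Pi_h$. With (4.3), this preserves the second limit.

(iv) {\it $1+WR_0(\lambda)$ is injective on $L^{p'}$ for $\lambda>0$.} Since $\Pi G=0$, (3.8) gives $\Pi(1+VR_0(\lambda))=-\lambda^2\Pi R_0(\lambda)$ for $\lambda\in Q$. Therefore
$$1+WR_0(\lambda)=(1+\lambda^{-2}\Pi)(1+VR_0(\lambda)).$$
By (iii) this extends by continuity to $\lambda>0$, where both factors are invertible.

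Thus Propositions 2.1--2.3, and with them (1.2) and (1.3), hold for $G-\Pi$.\eproof

\section{Proof of Theorem 1.4}

Here $2<p\le\infty$ and $\sigma=\alpha(n-1)/2$. We will derive the theorem from the following

\begin{prop}
For all large $t$ and $0<\eta\le t^{-2}$ there is a real $V\in C_0^\infty(\R^n)$, with $|V|\le C\eta$, supported in a cylinder of radius $t$ and length $Ct^{3/2}$, such that
$$C_2(V)\ge c\eta t^{1+\sigma}-C,\qquad C_1(V)\ge c\eta t^{1+\sigma-\alpha}-C\eqno{(5.1)}$$
whenever $P_{ac}=1$. The constants $c,C>0$ do not depend on $t$ and $\eta$.
\end{prop}

Such a potential has $L^{n/2,1}$ norm at most $C\eta t^{2+1/n}$. For $q=(n-1)/2$ it satisfies
$$m(V,r)\le C\eta\min\left(r^2,\,t^2,\,t^2(t^{3/2}/r)^{1/q}\right),$$
so $\|V\|_{(q)}\le C\eta t^2\log t$. If $\|V\|_X$ is small, then $G\ge G_0/2$, and $P_{ac}=1$ by Theorem 1.3. Take $\eta=t^{-1-\gamma-\epsilon}$ with $\epsilon>0$ small. We obtain potentials in $C_0^\infty$ which tend to zero in $X$, and along which the relevant constant $C_\nu$ tends to infinity.

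Now $C_\nu$ is translation invariant. On a small closed ball of real potentials in $X$ centered at $0$, it is lower semicontinuous under strong resolvent convergence, and hence, by (1.4), under convergence in $X$. Suppose that it is finite on such a ball. By Baire's theorem, $C_\nu\le M$ on a smaller ball, of radius $\epsilon_0$ and with center $V_0\in C_0^\infty$. For real $V\in C_0^\infty$ with $\|V\|_X<\epsilon_0$ we then have
$$C_\nu(V)\le\liminf_{|y|\to\infty}C_\nu(V+V_0(\cdot+y))=\liminf_{|y|\to\infty}C_\nu(V(\cdot-y)+V_0)\le M.$$
This contradiction proves Theorem 1.4.\\

{\it Proof of Proposition 5.1.} Write $x=(x_1,x')$. A wave packet moving fast in the $x_1$ direction experiences $V$ as a time dependent potential in $x'$. We choose this potential so that it refocuses part of the wave.

Let $\Gamma(\tau,x')$ and $H(\tau,x_1)$ be the free Schr\"odinger evolutions, under $e^{i\tau\Delta}$, of the $L^2$-normalized multiples of $e^{-|x'|^2}$ and $e^{ikx_1-x_1^2/t}$. Here $k=Lt^{1/2}$, and $L$ is a large constant to be chosen. For $0\le\tau\le t$, $|H(\tau,\cdot)|^2$ is a Gaussian probability density with mean $2k\tau$ and variance comparable to $t$. Also
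$$\Gamma(\tau,x')=c_n(1+4i\tau)^{-(n-1)/2}e^{-|x'|^2/(1+4i\tau)}.$$
Set $f=H(0)\Gamma(0)$ and $g=H(t)\Gamma(0)$. These have $L^2$ norm $1$, and
$$\|f\|_{L^{p'}}\|g\|_{L^{p'}}\le Ct^{\alpha/2},\qquad\|(G_0-k^2)f\|_{L^2}\le CL.\eqno{(5.2)}$$

Let $Z(\tau,x')=\Gamma(\tau,x')\overline{\Gamma(\tau-t,x')}$, so that $\int|Z|dx'\le1$. For $t/3\le\tau\le2t/3$ and $|x'|\le t$, the quantity $|Z|$ is comparable to $t^{1-n}$, and $|\partial_\tau Z|\le Ct^{1-n}$. Fix a non-zero smooth $\chi\ge0$ supported in $[1/3,2/3]\times\{|x'|\le1\}$. Let $Y$ be the real or the imaginary part of $t^{n-1}\chi(\tau/t,x'/t)Z$. For at least one of these two choices,
$$|Y|+|\partial_\tau Y|\le C,\qquad\left|\iint YZ\,dx'd\tau\right|\ge c_0t,$$
with constants independent of $L$. Define $V(x)=\eta Y(x_1/2k,x')$, and set
$$\Lambda(\tau)=e^{ik^2\tau}\left\langle\left(e^{-i(t+\tau)G}-e^{-i(t+\tau)G_0}\right)f,\bar g\right\rangle.$$
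Applying Duhamel's formula twice gives
$$\Lambda(0)=-i\eta\int_0^t\!\!\iint Y(x_1/2k,x')|H(\tau,x_1)|^2Z(\tau,x')\,dx_1dx'd\tau+O(\eta^2t^2).$$
The $x_1$-integral of $Y(x_1/2k,x')|H(\tau,x_1)|^2$ equals $Y(\tau,x')+O(1/L)$. We fix $L$ so large that $|\Lambda(0)|\ge c_0\eta t/2$ for large $t$. On the other hand, by (5.2),
$$|\Lambda(0)|\le C\left(C_2(V)+C_2(0)\right)t^{-\alpha n/2+\alpha/2}.$$
This proves the first inequality in (5.1).

Duhamel's formula also gives $\|e^{-i\tau G}-e^{-i\tau G_0}\|_{L^2\to L^2}\le C\eta|\tau|$. We combine this with (5.2) and the identity
$$e^{-i(t+\tau)G}-e^{-i(t+\tau)G_0}=(e^{-itG}-e^{-itG_0})e^{-i\tau G_0}+e^{-itG}(e^{-i\tau G}-e^{-i\tau G_0})$$
to get $|\Lambda(\tau)-\Lambda(0)|\le C\eta t|\tau|$. By dilation, we can fix $\theta\in C_0^\infty(\R)$ with $\theta(0)=1$ and $\int|\tau\widehat\theta(\tau)|d\tau$ as small as we like. Then $F(\mu)=e^{-it\mu}\theta(\mu-k^2)$ satisfies
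$$\left|\langle(F(G)-F(G_0))f,\bar g\rangle\right|\ge c_0\eta t/4.\eqno{(5.3)}$$
For $\lambda=k+\mu/k>0$ we have
$$F(\lambda^2)=e^{-itk^2-2it\mu}\,e^{-i\mu^2/L^2}\theta(2\mu+\mu^2/k^2).$$
The product of the last two factors, restricted to $\mu>-k^2$, stays in a bounded subset of $C_0^\infty(\R)$. Hence, for $\lambda>0$ and large $t$,
$$F(\lambda^2)=\varphi(\lambda/k)\int\Phi(\tau)e^{i\tau\lambda}d\tau,\qquad|\Phi(\tau)|\le C_Nk^{-1}\langle\tau/k+2t\rangle^{-N}.$$
For $|\tau|\ge kt$ we use the definition of $C_1$ with $h=1/k$, and for $|\tau|<kt$ we use the $L^2$ bound. The left-hand side of (5.3) is then at most
$$C\left(C_1(V)+C_1(0)\right)k^{\alpha(n+1)/2}(kt)^{-\sigma}t^{\alpha/2}+C_Nt^{1-N}\le C\left(C_1(V)+1\right)t^{\alpha-\sigma}.$$
This proves the second inequality in (5.1).\eproof

\appendix
\section{Appendix}

We prove here the bounds for the free resolvent used in Section 2. The exponents $p$, $\sigma$ and $\kappa$ are those of Proposition 2.3.

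\begin{prop}
For $\lambda,\mu$ in a compact subset of $\overline Q\setminus\{0\}$, the operator $R_0(\mu)-R_0(\lambda):L^{p'}\to L^p$ is uniformly bounded and weakly continuous. Moreover, let $\Psi(\lambda)=e^{it\lambda^\nu}\zeta(\lambda)$, with $\zeta$ in a bounded subset of $C_0^\infty((0,+\infty))$, and let $a=1/|t|\le1$. Then the operator (2.12) satisfies
$$\sup_{\rho\in\R}\|M(\rho)\|_{L^{p'}\to L^p}\le C|t|^{-\kappa}.\eqno{(A.1)}$$
\end{prop}

{\it Proof.} Choose $\psi\in C_0^\infty((0,+\infty))$ equal to $1$ near an interval containing all the relevant values of $|\lambda|$ and $|\mu|$. Since $p'<s_0$, (4.1) and Bernstein's inequality show that $\psi(D)R_0(\lambda)$ is uniformly bounded from $L^{p'}$ to $L^p$. The symbol of $(1-\psi(D))(R_0(\mu)-R_0(\lambda))$ is
$$\frac{(\mu^2-\lambda^2)(1-\psi(|\xi|))}{(|\xi|^2-\mu^2)(|\xi|^2-\lambda^2)}=O\left(|\mu-\lambda|\langle\xi\rangle^{-4}\right),\eqno{(A.2)}$$
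so this operator maps $H^{-2}\supset L^{p'}$ to $H^2\subset L^p$. Weak continuity follows from the uniform bound and the density of $\cS$.

Set $\Phi(\tau)=\int\Psi(\lambda)e^{i\lambda\tau}d\lambda$, a Schwartz function. If $\nu=1$, then $\|\Phi\|_{L^1}+\|\Phi\|_{L^\infty}\le C$. If $\nu=2$, then $\Phi$ is the convolution of $|t|^{-1/2}e^{-i\tau^2/4t}$ with a function of bounded $L^1$ norm. In both cases
$$\|\Phi\|_{L^\infty}\le C|t|^{-(\nu-1)/2}.\eqno{(A.3)}$$
For $\mu=\lambda+a$, the bound (A.2) also holds for the $\lambda$-derivatives of the symbol. After inserting a cutoff equal to $1$ on ${\rm supp}\,\zeta$, Parseval's formula in $\lambda$ bounds the symbol of $(1-\psi(D))M(\rho)$ by $Ca\|\Phi\|_{L^\infty}\langle\xi\rangle^{-4}$. This part satisfies (A.1), because $\kappa=\sigma+\alpha(\nu-1)/2\le1+(\nu-1)/2$.

For the other part, set $b(\tau)=(e^{ia\tau}-1)(a\tau)^{-\sigma}$. Since $\sigma\le1$, we have $|b|\le2$. With $S(\tau)$ as in Section 3,
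$$\psi(D)M(\rho)=a^\sigma M_\alpha,\qquad M_z=\int_0^\infty\Phi(\tau+\rho)b(\tau)\tau^{z(n-1)/2}S(\tau)\,d\tau.$$
If ${\rm Re}\,z=1$, then (3.1) gives $\|M_z\|_{L^1\to L^\infty}\le C\|\Phi\|_{L^\infty}$. We claim that
$$\|M_z\|_{L^2\to L^2}\le C(1+|z|),\qquad{\rm Re}\,z=0.\eqno{(A.4)}$$
Granting this, Stein's interpolation theorem gives $\|M_\alpha\|_{L^{p'}\to L^p}\le C\|\Phi\|_{L^\infty}^\alpha$, and (A.1) follows from (A.3).

To prove (A.4) we must show that
$$\left|\int_0^\infty\Phi(\tau+\rho)b(\tau)\tau^{iy}e^{i\omega\tau}d\tau\right|\le C(1+|y|),\qquad y,\omega,\rho\in\R.$$
This is clear if $\nu=1$. Let $\nu=2$, and let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$. Then $b(\tau)\tau^{iy}=w_1(\tau)+e^{ia\tau}w_2(\tau)$, where
$$w_1=\left(\chi(a\tau)e^{ia\tau}-1\right)(a\tau)^{-\sigma}\tau^{iy},\qquad w_2=(1-\chi(a\tau))(a\tau)^{-\sigma}\tau^{iy}$$
satisfy $|w_j|+\tau|w_j'|\le C(1+|y|)$. We truncate the integral, insert the convolution formula for $\Phi$, complete the square, and rescale $\tau$ by $2|t|^{1/2}$. It remains to check that
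$$\left|\int_0^Ne^{\pm i(\tau-\tau_0)^2}w(\tau)\,d\tau\right|\le C\quad\mbox{if}\quad|w|+\tau|w'|\le1,$$
uniformly in $N>0$ and $\tau_0\in\R$. The set where $\tau\le1$ or $|\tau-\tau_0|\le1$ contributes at most $3$. Its complement consists of at most two intervals, on which we integrate by parts once. The boundary terms are bounded, and the remaining integral is at most
$$\int_{\tau\ge1,\ |\tau-\tau_0|\ge1}\left(\frac1{\tau|\tau-\tau_0|}+\frac1{|\tau-\tau_0|^2}\right)d\tau\le C$$
by the Cauchy--Schwarz inequality.\eproof

\end{document}
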